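\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm, a4paper]{geometry}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Energy-critical NLS with outgoing $L^2$ data]{Large global solutions for the energy-critical nonlinear Schr\"odinger equation with outgoing data in $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

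\begin{abstract}\noindent
We study the 3D defocusing energy-critical equation $i\partial_tu+\Delta u=|u|^4u$. The initial datum is the outgoing component $f_+$ of a radial function $f$ which is $H^1$ near the origin and $H^{s_0}$ elsewhere. Bai, Shen and Wu obtained global existence and scattering for $\frac56<s_0<1$. We construct a global scattering solution for all $0\le s_0<1$. For $s_0\ge\frac1{10}$ we prove global well-posedness among solutions that are continuous in $L^6$ near the origin. The exponent $\frac1{10}$ is sharp: for some $f$ belonging to every $H^s$ with $s<\frac1{10}$, no solution is bounded in $L^6$ near the origin.
\end{abstract}

\maketitle

\section{Introduction}
We consider the defocusing quintic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
\left\{\aligned &i\partial_tu+\Delta u=|u|^4u,\\ &u(0,x)=u_0(x),\endaligned\right.
\end{equation}
for $u:\R\times\R^3\to\C$. Its conserved mass and energy are
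\[
M(u)=\int_{\R^3}|u|^2dx,\qquad E(u)=\frac12\int_{\R^3}|\nabla u|^2dx+\frac16\int_{\R^3}|u|^6dx.
\]
The equation is energy-critical, since the symmetry
\begin{equation}\label{scaling}
u(t,x)\mapsto\lambda^{\frac12}u(\lambda^2t,\lambda x)
\end{equation}
preserves both terms of $E$.

We first recall the finite-energy theory. Local well-posedness in $\dot H^1$ is due to Cazenave and Weissler \cite{CW}. Bourgain \cite{Bo} proved global well-posedness and scattering for radial data; see also Grillakis \cite{Gr}. Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} removed the radial assumption.

For $0<s<1$ the problem is ill-posed in $H^s$ \cite{CCT}, so rough data need some additional structure. Randomization is one source of such structure, see \cite{DLM,KMV} for the energy-critical equation in 4D. A deterministic one was found by Beceanu, Deng, Soffer and Wu \cite{BDSW}. They split a radial function into outgoing and incoming components, and solved energy-subcritical equations forward in time for rough outgoing data. Bai, Shen and Wu \cite{BSW} extended this to \eqref{NLS} for data of regularity $s_0>\frac56$ away from the origin.

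\subsection{Main result}
Our aim is to find how far the exponent $\frac56$ can be lowered. Let $\chi_{\le1}$ be a smooth radial function with values in $[0,1]$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge\frac{11}{10}$. Put $\chi_{\le a}=\chi_{\le1}(\cdot/a)$ and $\chi_{\ge a}=1-\chi_{\le a}$, and let $P_{\le a},P_{\ge a}$ be the Fourier multipliers with these symbols. We use $\hat\phi(\xi)=\int e^{-ix\xi}\phi\,dx$.

\begin{definition}[Outgoing and incoming components, \cite{BDSW}]
For a radial function $g$ on $\R^3$, let $g^o(r)=\operatorname{sgn}(r)g(|r|)$, $r\in\R$, and
\[
g_{out}(r)=\frac1{2\pi}\int_0^\infty\big(e^{ir\xi}-\chi_{\le4\pi}(r\xi)\big)\widehat{g^o}(\xi)\,d\xi,\qquad g_{in}=\overline{(\bar g)_{out}}.
\]
Given $\varepsilon_0>0$, the modified components of a radial function $f$ are
\[
f_\pm=\tfrac12P_{\le1}f+\tfrac12P_{\ge1}\chi_{\le\varepsilon_0}f+(P_{\ge1}\chi_{\ge\varepsilon_0}f)_{out/in}.
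\]
\end{definition}
This is the definition used in \cite{BDSW,BSW}, with the parameters $\alpha=0$, $\beta=-1$ that \cite{BDSW} fixes in 3D. We have evaluated the kernels and normalized the constant so that $f=f_++f_-$.

\begin{definition}\label{def:sol}
Let $I=[0,T]$ or $[0,\infty)$. A \emph{solution} on $I$ is a radial $u\in C(I;L^2(\R^3))$ with $u(0)=u_0$ which lies in $L^4_tL^\infty_x$ on compact subintervals of $I\setminus\{0\}$ and satisfies the equation for $t>0$ in the sense of distributions. It is \emph{regular} if $u\in C([0,\delta];L^6(|x|<\delta))$ for some $\delta>0$.
\end{definition}
For $t>0$ the nonlinearity of a solution is locally in $L^1_tL^2_x$. Hence the mass is conserved and Duhamel's formula holds between positive times.

\begin{thm}\label{main}
Let $0\le s_0<1$ and $\varepsilon_0>0$, and let $f$ be radial with
\begin{equation}\label{hyp}
\|\chi_{\le\varepsilon_0}f\|_{H^1(\R^3)}+\|\chi_{\ge\varepsilon_0}f\|_{H^{s_0}(\R^3)}<\infty.
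\end{equation}
\begin{enumerate}
\item The problem \eqref{NLS} with $u_0=f_+$ has a solution $u\in C([0,\infty);H^{s_0})$, and there is $u_+\in H^{s_0}$ such that
\[
\lim_{t\to+\infty}\|u(t)-e^{it\Delta}u_+\|_{H^1(\R^3)}=0.
\]
\item If $s_0\ge\frac1{10}$, then $u$ is regular and is the only regular solution. The map $f\mapsto u\in L^\infty([0,\infty);H^{s_0})$ is continuous for the norm \eqref{hyp}.
\end{enumerate}
The same holds backward in time for $u_0=f_-$.
\end{thm}

The range in (2) cannot be enlarged.

\begin{thm}\label{sharp}
Let $\varepsilon_0>0$. There is a radial, compactly supported $f\in\bigcap_{s<1/10}H^s(\R^3)$, vanishing for $|x|\le2\varepsilon_0$, such that every solution with $u_0=f_+$ satisfies
\[
\limsup_{t\to0^+}\int_{|x|<\delta}|u(t,x)|^6dx=\infty\qquad\text{for all }\delta>0.
\]
\end{thm}

\begin{remark}
\begin{enumerate}
\item No smallness is assumed. The solutions of \cite{BSW} are regular, so they agree with ours when $s_0>\frac56$.
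\item The proof in \cite{BSW} bounds $u-e^{it\Delta}f_+$ in $H^1$. By Theorem \ref{sharp}, such a bound cannot hold in the whole range of Theorem \ref{main}.
\item For $s_0<\frac1{10}$ we neither prove nor disprove uniqueness. A solution is determined by its value at any positive time, so branching could only occur at $t=0$.
\end{enumerate}
\end{remark}

\subsection{The key ingredients in the proofs}
The function $U=ru$ solves a 1D quintic NLS with coefficient $r^{-4}$, which is mass-critical away from $r=0$. Outgoing waves are those of positive frequency. The identities
\begin{equation}\label{res}
1+1+7=5+5+(-1),\qquad 1^2+1^2+7^2=5^2+5^2+(-1)^2
\end{equation}
show that five outgoing waves can resonate with an incoming one. Heuristically, a packet of frequency $N$ and $L^2$ norm $N^{-s_0}$ emits a reflected wave of norm $N^{-5s_0}$. It reaches the origin at time $t\sim N^{-1}$ with height $N^{1-5s_0}$. The critical height is $N^{1/2}$, and this explains the exponent $\frac1{10}$.

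$\bullet$ \textit{An exterior estimate.} We control Strichartz norms on $r>\rho$ by the mass on $r>\rho/2$, with no information near the origin. Incoming waves are represented from the past and outgoing waves from the future, an idea of Tao \cite{Tao} and Killip, Tao and Visan \cite{KTV}. A related exterior estimate, which involves $\partial_ru$, appears in \cite[Lemma 2.1]{Ext}.

$\bullet$ \textit{A priori estimates for $L^2$ data.} The reflected wave is rough, but the coefficient $r^{-4}$ localizes it in space. For $t\le1$ we therefore use the pseudoconformal law of Ginibre and Velo \cite{GV}; see \cite{BC} for another use of weights in place of regularity. From a positive time on, we use the energy and the perturbation theory of \cite{BSW}.

$\bullet$ \textit{The reflected wave in $H^{1/10}$.} This is exactly the regularity needed for the norm $L^5_rL^{10}_t$, which Kenig, Ponce and Vega \cite{KPV3} used for the critical gKdV equation. That norm gives the Duhamel term half a derivative. Near the origin we then bound the reflected wave pointwise at the critical height, by bilinear estimates and one integration by parts in time. Since the wave stays near the origin much longer than its period $N^{-2}$, we measure it in a critical norm with no time integrability. The linear estimate for this norm is a radial variant of the non-admissible Strichartz estimates in \cite{Fo,TV}.

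\medskip
Section 2 collects notation and known estimates, and Section 3 contains the exterior estimate and uniqueness. Section 4 reduces Theorem \ref{main} to four a priori bounds. After the linear estimates of Section 5, these bounds are proved in Sections 6 and 7. Section 8 proves Theorem \ref{sharp}.

\section{Preliminary}
\subsection{Notations}
We write $F(z)=|z|^4z$, $\delta_hg=g(\cdot+h)-g$ and $L^q_T=L^q_t([0,T])$. Fix a smooth $\theta:\R\to[0,1]$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$, and put $\theta_\rho=\theta(\cdot/\rho)$. For $\phi$ on $\R$, let $\odd\phi(r)=\phi(r)-\phi(-r)$.

To radial functions $u,v,w,a$ on $\R^3$ we associate the odd functions $U,V,W,A$ on $\R$, by $U(r)=ru(|r|)$. Up to a constant factor this preserves all $H^s$ norms. It commutes with radial Fourier multipliers and turns $e^{it\Delta}$ into $S(t)=e^{it\partial_r^2}$. Equation \eqref{NLS} becomes
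\[
i\partial_tU+\partial_r^2U=\cN:=r^{-4}F(U).
\]
We set $\cD\Gamma(t)=\int_0^tS(t-t')\Gamma(t')dt'$, and use the same symbol on $\R^3$.

The letters $N,L$ denote dyadic numbers $\ge1$. Let $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. On $\R$, let $\Pi_\pm$ be the projection to $\pm\xi>0$. For $N\ge2$ put $P_N^\pm=\Pi_\pm P_N$, and let $P^\pm=\sum_{N\ge2}P_N^\pm$. The convolution kernel of $S(t)P_N^\pm$ is $K_N^\pm(t,\cdot)$. Note that $K_N^+(-t,x)=\overline{K_N^-(t,x)}$.

\subsection{Basic lemmas}
\begin{lem}[Strichartz estimates, \cite{KT,Sh}]
On $\R$, for $(q,p)=(\infty,2)$, $(5,10)$, $(4,\infty)$,
\[
\|S(t)\phi+\cD\Gamma\|_{L^q_tL^p_r}\lesssim\|\phi\|_2+\|\Gamma\|_{L^1_tL^2_r}.
\]
On $\R^3$, $\|e^{it\Delta}\phi+\cD h\|_{L^\infty_tL^2_x\cap L^2_tL^6_x}\lesssim\|\phi\|_2+\|h\|_{L^1_tL^2_x+L^2_tL^{6/5}_x}$. If $\phi$ is radial and $\hat\phi$ is supported in $|\xi|\sim1$, then also
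\begin{equation}\label{shao}
\|e^{it\Delta}\phi\|_{L^3(\R\times\R^3)}\lesssim\|\phi\|_2.
\end{equation}
\end{lem}
Interpolation with the embedding $H^{2/5}(\R)\subset L^{10}(\R)$ gives
\begin{equation}\label{short}
\|S(t)\phi\|_{L^5_TL^{10}_r}\lesssim T^{\frac s2}\|\phi\|_{H^s},\qquad0\le s\le\tfrac25.
\end{equation}

\begin{lem}[Smoothing, maximal and bilinear estimates, \cite{CS,KPV1,KPV2,OT}]
On $\R$, with $D=|\partial_r|$ and $T\le1$,
\begin{gather}
\|D^{\frac12}S(t)\phi\|_{L^\infty_rL^2_t}+\|D^{-\frac1{10}}S(t)\phi\|_{L^5_rL^{10}_t}+\|D^{-\frac14}S(t)\phi\|_{L^4_rL^\infty_t}\lesssim\|\phi\|_2,\label{kpv}\\
N^{\frac12}\|P_N\cD\Gamma\|_{L^\infty_TL^2_r}+N\|P_N\cD\Gamma\|_{L^\infty_rL^2_T}\lesssim\|P_N\Gamma\|_{L^1_rL^2_T},\label{inh}\\
\big\|D^{\frac12}\big(S(t)\phi\,\overline{S(t)\psi}\big)\big\|_{L^2(\R^2)}\lesssim\|\phi\|_2\|\psi\|_2.\label{bil}
\end{gather}
If $\Gamma(t)$ is supported in a fixed bounded interval, then
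\begin{equation}\label{locsm}
\|\cD\Gamma\|_{L^\infty_TH^s}\lesssim\|\Gamma\|_{L^2_TH^{s-1/2}}.
\end{equation}
\end{lem}
The middle bound in \eqref{kpv} is an interpolant of the other two. The case $N=1$ of \eqref{inh} follows from Bernstein's inequality.

\begin{lem}
Let $N\ge2$ and $j,k\ge0$. For $t\ge0$,
\begin{equation}\label{nonst}
|\partial_x^jK_N^\pm(t,x)|\lesssim N^{1+j}(1+N|x|+N^2t)^{-k}\quad\text{unless }\tfrac12Nt\le\pm x\le8Nt.
\end{equation}
Moreover,
\begin{equation}\label{kern}
\|K_N^\pm\|_{L^\infty_xL^2_t}\lesssim1,\qquad|\partial_x^jK_N^\pm(t,x)|\lesssim N^{j+\frac12}\quad(t\in\R,\ |x|\ge1).
\end{equation}
If $\phi$ is supported in $[b,\infty)$ and $t,d\ge0$, then
\begin{equation}\label{prop}
\|S(t)P_N^+\phi\|_{H^j(r<b-d+Nt/4)}\lesssim N^j(1+Nd+N^2t)^{-k}\|\phi\|_2.
\end{equation}
\end{lem}
\begin{proof}
The phase $x\xi-t\xi^2$ is stationary only if $Nt\le\pm x\le4Nt$, so \eqref{nonst} follows by integration by parts. The first bound in \eqref{kern} is Plancherel's theorem in $t$. The second combines \eqref{nonst} with the dispersive bound $N^j|t|^{-1/2}$. Young's inequality and \eqref{nonst} give \eqref{prop}.
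\end{proof}

By \cite{Bo,CKSTT}, data in $C_c^\infty(\R^3)$ give global Schwartz solutions. We also need a version with forcing.

\begin{lem}\label{forced}
Let $w\in C(I;H^1)$ be radial with $i\partial_tw+\Delta w=F(w)+h$. If $\|w\|_{L^\infty_tH^1}+\|h\|_{L^1_tH^1}\le B$, then $\|w\|_{L^4_tL^\infty_x}+\|F(w)\|_{L^1_tH^1}\le C(B)$.
\end{lem}
\begin{proof}
Let $\|g\|_{\mathsf S}=\|\nabla g\|_{L^2_tL^6_x}+\|g\|_{L^8_tL^{12}_x}$. By \cite[Proposition 3.1]{BSW}, if $i\partial_tw_1+\Delta w_1=F(w_1+v)$, then $\|w_1\|_{\mathsf S}$ is bounded in terms of $\|w_1\|_{L^\infty_t\dot H^1}$ and $\|v\|_{\mathsf S}$, uniformly in the interval. We may assume that $I$ starts at $0$. Taking $v=-i\cD h$ and $w_1=w-v$, we bound $\|w\|_{\mathsf S}$, and hence $\|\nabla F(w)\|_{L^1_tL^2_x}$. Since $|w|\le\|\partial_rW\|_{L^\infty_r}$, the 1D Strichartz estimate bounds $\|w\|_{L^4_tL^\infty_x}$. This in turn bounds $\|F(w)\|_{L^1_tL^2_x}$.
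\end{proof}

\section{A general exterior estimate}
The results of this section do not require outgoing data. The main one is the following.

\begin{prop}\label{ext}
There is an absolute constant $\eta>0$ with the following property. Let $u$ be a solution on $[0,T]$, let $T\le\rho^2$, and let $W=U-V$, where $V=S(t)V_0$ and $V_0\in L^2$. If
\[
\mu:=\|W\|_{L^\infty_TL^2(r>\rho/2)}+\|r^{-4}F(V)\|_{L^1_TL^2(r>\rho/2)}\le\eta\rho,
\]
then $\|W\|_{L^4_TL^\infty(r>\rho)}\lesssim\mu$.
\end{prop}

We begin with its linear counterpart.

\begin{lem}\label{half}
Let $I$ be a compact interval with $|I|\le d^2$, and let $Z\in C(I;L^2(r>b))$ solve $i\partial_tZ+\partial_r^2Z=\Gamma$ for $r>b$. Then
\[
\|Z\|_{L^4(I;L^\infty(r>b+d))}\lesssim\|Z\|_{L^\infty(I;L^2(r>b))}+\|\Gamma\|_{L^1(I;L^2(r>b))}.
\]
\end{lem}
\begin{proof}
By translation and scaling, take $b=0$ and $d=1$. With $\zeta=\theta_{1/4}$, we have on $\R$
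\[
(i\partial_t+\partial_r^2)(\zeta Z)=\zeta\Gamma+2\partial_r(\zeta'Z)-\zeta''Z.
\]
Bernstein's inequality handles $P_1(\zeta Z)$. For $P^-(\zeta Z)$, use Duhamel's formula from the left endpoint of $I$. The free term and the term $\zeta\Gamma$ obey the Strichartz estimate. The other two sources are supported in $[\frac14,\frac12]$. At $r>1$ they therefore involve only $\partial_x^jK_N^-(\tau,x)$ with $j\le1$, $\tau\ge0$ and $x\ge\frac12$, which is $O(N^{-1})$ by \eqref{nonst}. This is summable in $N$. For $P^+(\zeta Z)$, use Duhamel's formula from the right endpoint. The kernels are then the conjugates of the previous ones.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ext}]
For $0<\tau\le t\le T$, let $y(t)$ be the supremum of $\|W\|_{L^4(I;L^\infty(r>\rho/2+d))}$ over $0<d\le\rho/2$ and intervals $I\subset[\tau,t]$ with $|I|\le d^2$. By the Strichartz estimate, $W\in L^4([\tau,T];L^\infty_r)$. So $y$ is continuous and $y(\tau)=0$.

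Given $d$ and $I$, cut $I$ into four equal parts. On each part apply Lemma \ref{half} with $b=\frac\rho2+\frac d2$ and with $\frac d2$ in place of $d$. Since $|\cN|\lesssim\rho^{-4}|W|^5+r^{-4}|V|^5$ for $r>\rho/2$, we obtain
\[
y(t)\le C\mu+C\rho^{-4}y(t)^4\mu.
\]
If $\eta$ is small, continuity gives $y\le2C\mu$. Take $d=\rho/2$, cover $[\tau,T]$ by four intervals, and let $\tau\to0$.
\end{proof}

\begin{lem}\label{stab}
There is an absolute constant $\epsilon_*>0$ such that the following holds. Let $u_1,u_2$ be solutions on $I$, or spatial translates of solutions, each satisfying
\begin{equation}\label{pot}
|u_j|^4\le p_j(t,x)+m_j(t),\qquad\|p_j\|_{L^\infty_tL^{3/2}_x}\le\epsilon_*,\quad\|m_j\|_{L^1(I)}\le B.
\end{equation}
Then $\|u_1-u_2\|_{L^\infty(I;L^2)}\le C(B)\|u_1(0)-u_2(0)\|_2$.
\end{lem}
\begin{proof}
Let $z=u_1-u_2$. On $[\tau,\tau']\subset I\setminus\{0\}$ the norm $\|z\|=\|z\|_{L^\infty_tL^2_x\cap L^2_tL^6_x}$ is finite, and
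\[
\|z\|\lesssim\|z(\tau)\|_2+\big(\epsilon_*+\|m_1+m_2\|_{L^1([\tau,\tau'])}\big)\|z\|.
\]
Iterate over $O(1+B)$ intervals on which the last term can be absorbed, and let $\tau\to0$.
\end{proof}

\begin{cor}\label{uniq}
Two regular solutions with the same datum coincide.
\end{cor}
\begin{proof}
It suffices to check \eqref{pot} for a regular solution on a short interval $[0,T]$. Continuity in $L^6$ makes $\|u\|_{L^\infty_TL^6(|x|<\rho)}$ small for small $\rho$. Fix such a $\rho$ and take $V=S(t)U_0$ in Proposition \ref{ext}. Then $\mu\to0$ as $T\to0$, so $u\in L^4_TL^\infty(|x|>\rho)$ for small $T$.
\end{proof}

\section{Framework of the proof}
\subsection{Decomposition of the initial data}
Fix $r_0>0$. For $0\le s<1$, let $\cO^s$ be the space of pairs $(a,G)$, with $a$ radial on $\R^3$ and $G$ supported in $[r_0,\infty)$, for which
\[
\|a\|_{H^1}+\|xa\|_2+\|G\|_{H^s(\R)}+\|(1-P^+)G\|_{H^2(\R)}<\infty.
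\]
A pair represents the datum $u_0$ with $U_0=A+\odd G$. We call the datum \emph{smooth} if $a,G\in C_c^\infty$.

The norm of $G$ is equivalent to $\|\mathsf m\hat G\|_2$, where $\mathsf m=\langle\xi\rangle^s$ for $\xi>0$ and $\mathsf m=\langle\xi\rangle^2$ for $\xi<0$. Since $\mathsf m(\xi+\xi')\lesssim\langle\xi'\rangle^2\mathsf m(\xi)$, truncations and one-sided mollifications converge in this norm. So smooth data are dense. Multiplication by $\theta_\rho$ is bounded for this norm, because it is bounded on each $H^\sigma$ and $\widehat{\theta_\rho}$ decays rapidly for $|\xi|\ge1$.

\begin{lem}\label{data}
Let $r_0=\varepsilon_0/4$. There is a linear map $f\mapsto(a,G)\in\cO^{s_0}$, bounded for the norm \eqref{hyp}, such that $(a,G)$ represents $f_+$. Moreover,
\begin{equation}\label{lead}
rf_+-\theta_{r_0}\Pi_+\big(|r|(\chi_{\ge\varepsilon_0}f)(|r|)\big)\in H^1(0,\infty).
\end{equation}
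\end{lem}
\begin{proof}
Let $g_2=\chi_{\ge\varepsilon_0}f$, $g_1=-P_{\le1}g_2$ and $g=g_1+g_2$. Then $f_+=\frac12\chi_{\le\varepsilon_0}f-\frac12g_1+g_{out}$. We put the first term in $a$. Of the other two, the part cut out by $\theta_{r_0}$ goes in $G$ and the rest goes in $a$. Since $g_1\in H^2$, only $g_{out}$ needs attention.

Let $\mathsf g_j=|r|g_j(|r|)$ and $\mathsf g=\mathsf g_1+\mathsf g_2=rg^o$. Then $\mathsf g_1\in H^1$, while $\mathsf g_2\in H^{s_0}$ vanishes for $|r|<\varepsilon_0$. Put $\kappa(y)=\int_y^\infty\chi_{\le4\pi}$. Since $\widehat{g^o}(0)=0$, integration by parts gives
\[
rg_{out}=\Pi_+\mathsf g+\frac i{2\pi}\mathcal T_\kappa\hat{\mathsf g},\qquad\mathcal T_\kappa\phi(r):=\int_0^\infty\kappa(r\xi)\phi(\xi)\,d\xi.
\]
By Hardy's inequality, $\mathcal T_\kappa$ is bounded on $L^2(0,\infty)$ for every bounded $\kappa$ with compact support in $[0,\infty)$. As $\partial_r^j\mathcal T_\kappa=r^{-j}\mathcal T_{y^j\kappa^{(j)}}$, we get $\theta_{r_0}\mathcal T_\kappa\hat{\mathsf g}\in H^2$. The term $\theta_{r_0}\Pi_+\mathsf g$ is covered by the multiplier property above.

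It remains to show that $rg_{out}$ lies in $H^1(0,2r_0)$ and vanishes at $0$. For $\mathsf g_1$ we use $\partial_r\mathcal T_\kappa\phi=\mathcal T_{\kappa'}(\xi\phi)$. For $\mathsf g_2$, the kernel of $\partial_r\Pi_+$ is $O(y^{-2})$ when $r\le2r_0$ and $|y|\ge\varepsilon_0$. So is the other kernel, $\int_0^\infty\xi\kappa'(r\xi)\cos(y\xi)d\xi$, after two integrations by parts. Thus the $H^1(0,2r_0)$ norm is $\lesssim\|g_2\|_2$. Finally, if $g_2\in C_c^\infty$, the value at $0$ is a multiple of $\int_0^\infty\hat{\mathsf g}=\pi\mathsf g(0)=0$. The general case follows by density. These bounds also give \eqref{lead}.
\end{proof}

\subsection{Four a priori bounds}
In the next statements $\cK$ is a precompact subset of $\cO^s$. All constants and limits are uniform over $\cK$.

\begin{prop}\label{P1}
Let $s=0$ and $\omega(T)=T^{1/2}+\|S(t)U_0\|^5_{L^5_TL^{10}_r}$. There is $C$ such that, if $\omega(T)\le1/C$, every solution on $[0,T]$ with datum in $\cK$ satisfies
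\[
\|W\|_{L^\infty_TL^2_r}+\|W\|_{L^4_TL^\infty(r>C\omega(T))}\le C\omega(T),\qquad W=U-S(t)U_0.
\]
\end{prop}

\begin{prop}\label{P2}
Let $s=0$. For smooth data in $\cK$ we have $\|u(t)\|_{H^1(|x|<r_0)}\lesssim t^{-1}$ for $0<t\le1$. For each $t_0\in(0,1]$ we have, on $[t_0,\infty)$,
\[
\|u\|_{L^\infty_tL^6_x}+\|\langle x\rangle^{-2}\nabla u\|_{L^\infty_tL^2_x}+\|u\|_{L^4_tL^\infty_x}+\|F(u)\|_{L^1_tH^1}\lesssim_{t_0}1.
\]
\end{prop}

\begin{prop}\label{P3}
Let $0\le s<\frac1{10}$. For smooth data in $\cK$ we have $\|u-e^{it\Delta}u_0\|_{L^\infty_TH^s}\to0$ as $T\to0$.
\end{prop}

The last bound uses the critical norm
\[
\|g\|_X=\Big(\sum_NN^{\frac15}\|P_Ng\|^2_{L^\infty_TL^5_x}\Big)^{\frac12}.
\]
It controls $\|g\|_{L^\infty_TL^6_x}$, since $B^{1/10}_{5,2}(\R^3)\subset L^6(\R^3)$.

\begin{prop}\label{P4}
Let $s=\frac1{10}$ and $\epsilon>0$. There are $T>0$ and $\chi\in C_c^\infty(\R^3)$, equal to $1$ near $0$, such that $\|\chi u\|_{L^\infty_TL^6_x}\le\epsilon$ and $\|\chi u\|_X\lesssim1$ for smooth data in $\cK$.
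\end{prop}

\subsection{Proof of Theorem \ref{main}, assuming the a priori bounds}
\begin{proof}
Since $f_-=\overline{(\bar f)_+}$, time reversal reduces the theorem to the forward statement. By Lemma \ref{data} we can choose smooth data converging to $f_+$ in $\cO^{s_0}$. They form a precompact set. Let $u_n$ be their solutions.

By Proposition \ref{P2}, on each $[t_0,\infty)$ the sequence $u_n$ is bounded in $L^2\cap L^6\cap H^1_{loc}$, and $\partial_tu_n$ is bounded in $H^{-2}$. A subsequence thus converges in $L^2_{loc}$, locally uniformly in $t>0$, to some $u$. By interpolation it also converges in $L^5_{loc}$, so $u$ solves the equation for $t>0$. The bounds in Propositions \ref{P1}--\ref{P4} pass to $u$ by weak lower semicontinuity and Fatou's lemma. In particular $F(u)\in L^1([t_0,\infty);H^1)$ for all $t_0>0$.

Let $0\le s\le s_0$ with $s<\frac1{10}$. Proposition \ref{P3} shows that $u(t)\to f_+$ in $H^s$ as $t\to0$. Duhamel's formula then gives $u\in C([0,\infty);H^s)$. So $u$ is a solution, and it scatters in $H^1$ to
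\[
u_+=e^{-i\Delta}u(1)-i\int_1^\infty e^{-it\Delta}F(u(t))\,dt.
\]
This proves (1) for $s_0<\frac1{10}$.

Now let $s_0\ge\frac1{10}$. Each $P_N(\chi u)$ is continuous in $L^5$, and $\|\chi u\|_X<\infty$. Hence $\chi u\in C([0,T];L^6)$. So $u$ is regular, and Corollary \ref{uniq} gives uniqueness. After $T$ is decreased, Propositions \ref{P1}, \ref{P2} and \ref{P4} give \eqref{pot} on $[0,\infty)$ with $p=1_{[0,T]}|\chi u|^4$. Lemma \ref{stab}, applied to translates, yields
\begin{equation}\label{transl}
\|\delta_hu(t)\|_2\lesssim\|\delta_hu_0\|_2,\qquad t\ge0,\ h\in\R^3.
\end{equation}
Recall that $\|\phi\|_{H^{s_0}}^2\sim\|\phi\|_2^2+\int\|\delta_h\phi\|_2^2|h|^{-3-2s_0}dh$. Dominated convergence gives $u\in C([0,\infty);H^{s_0})$, and so $u_+\in H^{s_0}$.

Finally, let $f^{(j)}\to f$. Choose the $n$-th approximation of $f^{(j)}_+$ within distance $\frac1{n+j}$. All the approximations then lie in one precompact set, so \eqref{pot} and \eqref{transl} are uniform in $j$. Lemma \ref{stab} gives $u^{(j)}\to u$ in $L^\infty_tL^2_x$. By \eqref{transl}, small $h$ contribute uniformly little to the $H^{s_0}$ norms. Hence the convergence holds in $L^\infty_tH^{s_0}$.
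\end{proof}

\section{Linear estimates}
\subsection{The outgoing flow}
Summing \eqref{prop} over $N$ gives the following form of the smoothing effect in \cite{BDSW}.

\begin{lem}\label{out}
Let $(0,G)\in\cO^0$, with $G$ supported in $[b,\infty)$, and let $d>0$. Uniformly in $t\ge0$, the function $S(t)P^+G$ is bounded in $H^j(r<b-d)$ for every $j$, and $S(t)G$ is bounded in $H^2(r<b-d)$.
\end{lem}

\subsection{Estimates near the origin}
Besides $X$, we use the norm
\[
\|g\|_Y=\sup_NN^{\frac12}\|P_Ng\|_{L^2_TL^6_x}.
\]
For $0<\sigma<1$, the norm $\big\|N^\sigma\|P_Ng\|_{L^q_TL^p_x}\big\|_{\ell^l_N}$ is equivalent to
\[
\|g\|_{L^q_TL^p_x}+\big\||h|^{-\sigma}\|\delta_hg\|_{L^q_TL^p_x}\big\|_{L^l(|h|^{-3}dh)}.
\]
The usual proof for Besov spaces applies, as it only uses translation invariance. Hence multiplication by a $C_c^\infty$ function is bounded on $X$ and $Y$. Also, since $|\delta_hF(g)|\lesssim(|g|^4+|g(\cdot+h)|^4)|\delta_hg|$, we have for $\frac1{\tilde p}=\frac1p+\frac23$
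\begin{equation}\label{chain}
\big\|N^\sigma\|P_NF(g)\|_{L^q_TL^{\tilde p}_x}\big\|_{\ell^l}\lesssim\|g\|^4_{L^\infty_TL^6_x}\big\|N^\sigma\|P_Ng\|_{L^q_TL^p_x}\big\|_{\ell^l}.
\end{equation}

\begin{lem}\label{near}
For radial $g$ and $T\le1$,
\begin{gather}
\|\cD F(g)\|_X\lesssim\|g\|_X^5,\label{n1}\\
\|g\|_Y\lesssim\sup_NN\|P_N(rg)\|_{L^\infty_rL^2_T},\label{n2}\\
\sup_N\|P_N(rF(g))\|_{L^1_rL^2_T}\lesssim\|g\|_X^4\|g\|_Y.\label{n3}
\end{gather}
\end{lem}
\begin{proof}
By \eqref{chain}, the bound \eqref{n1} follows once we show, for radial $h$, that
\[
\|P_N\cD h\|_{L^\infty_TL^5_x}\lesssim\|P_Nh\|_{L^\infty_TL^{15/13}_x}.
\]
For $N=1$ this is Bernstein's inequality. The estimate is scale invariant, so otherwise we may assume that the frequency is $\sim1$ and $T$ is arbitrary. Fix $t$. Bernstein's inequality handles the part $t-t'\le1$ of the integral. Consider the part $\lambda\le t-t'\le2\lambda$, with $\lambda\ge1$ dyadic. It maps $L^1_{t',x}$ to $L^\infty_x$ with norm $O(\lambda^{-3/2})$. On radial functions it maps $L^{3/2}_{t',x}$ to $L^2_x$ with norm $O(1)$, by the dual of \eqref{shao}. By interpolation it maps radial $L^{15/13}_{t',x}$ to $L^5_x$ with norm $O(\lambda^{-9/10})$. H\"older's inequality in $t'$ costs $\lambda^{13/15}$, and the product $\lambda^{-1/30}$ is summable.

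Next, let $g$ be radial with frequencies $|\xi|\le4$. Put $\Gamma=rg$ and $\Gamma^*=\langle\cdot\rangle^{-2}*|\Gamma|$. Then $|\Gamma|+|\Gamma'|\lesssim\Gamma^*$, and $\Gamma^*(r)\sim\Gamma^*(r')$ for $|r-r'|\le1$. As $\Gamma$ is odd,
\[
\|g\|_{L^6(\R^3)}\sim\big\||r|^{-\frac23}\Gamma\big\|_{L^6(\R)}\lesssim\|\langle r\rangle^{-\frac23}\Gamma^*\|_{L^6(\R)}\lesssim\|\langle r\rangle^{-\frac23}\Gamma^*\|_{L^2(\R)}.
\]
Take the $L^2_t$ norm and rescale. For frequencies $|\xi|\le4N$ this gives $\|g\|_{L^2_tL^6_x}\lesssim N^{1/2}\|rg\|_{L^\infty_rL^2_t}$, which proves \eqref{n2}. The dual bound is $\|P_N(rh)\|_{L^1_rL^2_t}\lesssim N^{1/2}\|P_Nh\|_{L^2_tL^{6/5}_x}$. With \eqref{chain} it proves \eqref{n3}.
\end{proof}

\section{A priori estimates for $L^2$ data}
\subsection{Mass estimate}
\begin{proof}[Proof of Proposition \ref{P1}]
Let $V=S(t)U_0$, $0\le t\le1$. On $|r|<r_0/2$, Lemma \ref{out} shows that $V(t)$ is odd and stays in a precompact subset of $H^1$. Hence $|V|\lesssim|r|^{1/2}$ there, and $\|V(t)\|_{L^2(|r|<2\rho)}=o(\rho)$ uniformly as $\rho\to0$. With $\zeta=\theta_\rho(|r|)$ and $\rho$ small, we also have
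\[
\|[\partial_r^2,\zeta]V\|_{L^1_TL^2_r}+\|r^{-4}F(V)\|_{L^1_TL^2(r>\rho/2)}\lesssim T\rho^{-1}+\|V\|^5_{L^5_TL^{10}_r}.
\]
Let $\delta$ be a small absolute constant and let $\rho=\Lambda\omega(T)$. Take first $\Lambda$ large and then $\omega(T)$ small. Then $T\le\rho^2$, and both the left side above and $\|V\|_{L^\infty_TL^2(|r|<2\rho)}$ are at most $\delta^2\rho$.

Suppose that $\|W\|_{L^\infty_{T'}L^2_r}\le\delta\rho$ for some $T'\le T$. Proposition \ref{ext} gives $\|W\|_{L^4_{T'}L^\infty(r>\rho)}\lesssim\delta\rho$, and so $\|\cN\|_{L^1_{T'}L^2(|r|>\rho)}\lesssim\delta^2\rho$. The function $Z=U-\zeta V$ solves
\[
i\partial_tZ+\partial_r^2Z=\cN-[\partial_r^2,\zeta]V,
\]
and $\im(\cN\bar Z)=0$ for $|r|\le\rho$. The mass identity for $Z$ therefore gives $\|Z\|_{L^\infty_{T'}L^2_r}\lesssim\delta^2\rho$. The same bound follows for $W$, with an absolute constant. A continuity argument finishes the proof.
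\end{proof}

\subsection{Pseudoconformal and energy estimates}
\begin{proof}[Proof of Proposition \ref{P2}]
\textit{Step 1. The interval $(0,1]$.} Fix $R\ge\max(1,r_0)$ with $\|U_0\|_2\le\eta R$ on $\cK$. Proposition \ref{ext} with $V=0$ gives $\|U\|_{L^4([0,1];L^\infty(r>R))}\lesssim1$. Put
\[
G_R=\theta_{4R}G,\quad V=\odd\big(\theta_RS(t)G_R\big),\quad e=(i\partial_t+\Delta)v,\quad w=u-v.
\]
Then $\|xw(0)\|_2\lesssim1$. By Lemma \ref{out}, $e(t)$ is bounded in $H^1$, and it is supported in $R\le|x|\le2R$. Splitting at $r=R+Nt/4$ and using \eqref{prop}, we find
\[
t\|r^{-4}\partial_rS(t)P_N^+G_R\|_{L^2(r>R)}\lesssim Nt(1+Nt)^{-4}+N^{-1}.
\]
The sum over $N$ is bounded. So the operator $J=x+2it\nabla$ satisfies $\||x|^{-4}Jv\|_2\lesssim1$.

We have $i\partial_tw+\Delta w=F(w)+h$, where $h=F(v+w)-F(w)-e$ is supported in $|x|\ge R$. There $|v|^4+|w|^4\lesssim m(t)|x|^{-4}$, with
\[
m(t)=1+\|U(t)\|^4_{L^\infty(r>R)}+\|V(t)\|_\infty^4,\qquad\int_0^1m\,dt\lesssim1.
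\]
Let $\cE=\frac12\|Jw\|_2^2+\frac23t^2\|w\|_6^6$. The pseudoconformal law with forcing reads
\[
\cE'=-\frac83t\|w\|_6^6+\im\int Jh\cdot\overline{Jw}\,dx+4t^2\im\int h\overline{F(w)}\,dx.
\]
Since $J=2ite^{i|x|^2/4t}\nabla e^{-i|x|^2/4t}$, we have $|JF(g)|\lesssim|g|^4|Jg|$ and $2t|\nabla|g||\le|Jg|$. Hence
\[
\|h\|_2\lesssim m,\qquad\|Jh\|_2\lesssim m(1+\cE)^{\frac12}.
\]
As $h$ is radial and supported in $|x|\ge1$, we have $\|h\|_\infty^2\lesssim\|h\|_2\|\nabla|h|\|_2$. Thus $t^2\|h\|_6^6\lesssim\|h\|_2^4\|Jh\|_2^2\lesssim m^6(1+\cE)$. H\"older's inequality now gives $\cE'\lesssim m(1+\cE)$, and by Gronwall's inequality
\begin{equation}\label{J}
\|Jw(t)\|_2\lesssim1,\qquad0\le t\le1.
\end{equation}
Since $u=w$ for $|x|\le R$, the first assertion follows.

\textit{Step 2. A second decomposition.} From now on constants may depend on $t_0$. Let $\Phi=S(-t_0)W(t_0)$. Since $J=e^{it\Delta}xe^{-it\Delta}$, \eqref{J} gives $\|\langle r\rangle\Phi\|_2\lesssim1$. As $\Phi$ is odd, $\Phi=P_1\Phi+\odd P^+\Phi$. With $\Psi=G_R+\Phi$, Lemma \ref{out} gives
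\[
U(t_0)=\odd S(t_0)P^+\Psi+O_{H^1}(1),\qquad\|\Psi\|_2+\|r\Psi\|_{L^2(r<0)}\lesssim1.
\]
For $L\ge2$ put $\Psi_L=P_L^+(1_{r\ge-Lt_0/8}\Psi)$. Since $\sum_LL^2\|\Psi\|^2_{L^2(r<-Lt_0/8)}\lesssim1$, we have $P^+\Psi=\sum_L\Psi_L+O_{H^1}(1)$ and $\sum_L\|\Psi_L\|_2^2\lesssim1$. By \eqref{prop},
\begin{equation}\label{tail}
\|S(t)\Psi_L\|_{H^2(r<Lt/8)}\lesssim(Lt)^{-10},\qquad t\ge t_0.
\end{equation}
For $N\ge2$ and $t\ge t_0$ we redefine
\[
V=\odd\sum_{L\ge N}\theta_{Lt/16}\,S(t)\Psi_L,\qquad e=(i\partial_t+\Delta)v,\qquad w=u-v.
\]
The $L$-th term vanishes for $r\le Lt/16$. By \eqref{tail} and Bernstein's inequality we have, uniformly in $N$,
\begin{gather*}
\|v\|_2\lesssim1,\qquad|v|\lesssim(|x|t)^{-\frac12}1_{|x|\ge Nt/16},\qquad\||x|^{-2}\nabla v\|_2\lesssim N^{-1}t^{-2},\\
\|e\|_{H^1}\lesssim(Nt)^{-10},\qquad\|w(t_0)\|_{H^1}\lesssim N.
\end{gather*}
In particular $v$ is bounded in $L^4_tL^\infty_x\cap L^\infty_tL^6_x$, and $w$ is bounded in $L^\infty_tL^2_x$. The case $N=2$ shows that $\|u(t_0)\|_6\lesssim1$. Hence $E(w(t_0))\le C_0N^2$, with $C_0$ independent of $N$.

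\textit{Step 3. The energy of $w$.} Suppose that $E(w)\le2C_0N^2$ on $[t_0,t_1]$. Then $\|W\|_\infty^2\lesssim\|W\|_2\|\partial_rW\|_2\lesssim N$. The forcing $h=F(v+w)-F(w)-e$ is supported in $|x|\ge Nt/16$, where
\[
|v|^4+|w|^4\lesssim|x|^{-2}t^{-2}\lesssim N^{-2}t^{-4}.
\]
It follows that $\|h\|_{H^1}\lesssim N^{-1}t^{-4}$, and
\[
\Big|\frac d{dt}E(w)\Big|\le\|\nabla h\|_2\|\nabla w\|_2+\int|w|^5|h|\,dx\lesssim t^{-4}.
\]
So $E(w)\le C_0N^2+C$ on $[t_0,t_1]$. For a fixed large $N$, continuity gives these bounds on all of $[t_0,\infty)$. Lemma \ref{forced} and the identity $F(u)=F(w)+h+e$ complete the proof.
\end{proof}

\subsection{Persistence of regularity}
\begin{proof}[Proof of Proposition \ref{P3}]
Let $W=U-S(t)U_0$. The case $s=0$ follows from Proposition \ref{P1}, since $\omega(T)\to0$ uniformly on $\cK$. Let $s>0$. Then $\|W(t)\|_2\lesssim t^{5s/2}$, by \eqref{short} and Proposition \ref{P1}. Also $\|W(t)\|_{H^1(|r|<r_0/2)}\lesssim t^{-1}$, by Proposition \ref{P2} and Lemma \ref{out}. Interpolation gives, on $|r|<r_0/2$,
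\[
\|W(t)\|_{H^s}\lesssim t^{\frac s2(3-5s)},\qquad\|W(t)\|_{H^{s+1/2}}\lesssim t^{-\frac12+\frac s4(1-10s)}.
\]
The last function is square integrable at $0$, because $s<\frac1{10}$. Let $\zeta=\theta_{r_0/4}(|r|)$. As $T\to0$, we thus have $(1-\zeta)W\to0$ in $L^\infty_TH^s$ and $[\partial_r^2,\zeta]W\to0$ in $L^2_TH^{s-1/2}$.

Now $(i\partial_t+\partial_r^2)(\zeta W)=\zeta\cN+[\partial_r^2,\zeta]W$, and $\zeta\cN=\zeta r^{-4}F(\theta_{r_0/8}(|r|)U)$. By \eqref{locsm} and the bound $\|F(g)\|_{H^s}\lesssim\|g\|_\infty^4\|g\|_{H^s}$,
\[
\|W\|_{L^\infty_TH^s}\le o(1)+C\|U\|^4_{L^4_TL^\infty(r>r_0/8)}\big(1+\|W\|_{L^\infty_TH^s}\big).
\]
The norm of $U$ on the right tends to $0$, by Proposition \ref{P1} and the Strichartz estimate. The claim follows.
\end{proof}

\section{A priori estimate for $H^{1/10}$ data}
\subsection{The reflected wave}
Let $T\le1$. Consider a function $Z$ on $[0,T]\times\R$ such that, for all $N$,
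\begin{equation}\label{Z}
N\|P_NZ\|_{L^\infty_rL^2_T}+\|P_NZ\|_{L^\infty_{T}L^\infty_r}+N^{-1}\|\partial_tP_NZ\|_{L^\infty_rL^2_T}\lesssim1.
\end{equation}
Then $\|P_NZ\|_{L^\infty_rL^q_T}\lesssim N^{-2/q}$ for $2\le q<\infty$. By summation and H\"older's inequality,
\begin{equation}\label{Z2}
\|Z\|_{L^\infty_rL^q_T}\lesssim_qT^{\frac1{2q}},\qquad\|\delta_hZ\|_{L^\infty_rL^3_T}\lesssim|h|^{\frac23}.
\end{equation}
The next lemma is the main estimate of this section.

\begin{lem}\label{refl}
Let $Z$ satisfy \eqref{Z}, and let $V=S(t)P^+G$ with $\|G\|_{H^{1/10}}\lesssim1$. Put $\varpi(y)=\theta_3(y)y^{-4}$, $c_L=L^{1/10}\|P_LG\|_2$ and
\[
\gamma_N=N^{-\frac1{10}}+\sum_{L>N/256}(N/L)^{\frac1{10}}c_L.
\]
Then, for $0\le t\le T$ and $|r|\le2$,
\[
\big|P_N\cD\big(\varpi F(V+Z)\big)(t,r)\big|\lesssim\gamma_NN^{-\frac12}.
\]
\end{lem}
\begin{proof}
\textit{Step 1. Reductions.} By \eqref{kpv} and \eqref{Z2}, $\langle y\rangle^{-4}F(V+Z)$ is bounded in $L^1_yL^2_T$. So we may assume $N\ge2^{10}$, and we put $N_0=N/256$. On the support of $\varpi$ we have $r-y\le-1$, so $P_N^+$ contributes $O(N^{-1})$ by \eqref{nonst}. Since $|\varpi-P_{\le N_0}\varpi|\lesssim N^{-10}\langle y\rangle^{-4}$, it remains to estimate $\cI(F(V+Z))$, where
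\[
\cI(g)=\int_0^t\!\!\int_\R k\,g\,dy\,dt',\qquad k(t',y)=K_N^-(t-t',r-y)\,P_{\le N_0}\varpi(y).
\]
On $\R^2$, the function $k$ has $y$-frequencies $\ge\frac{63}{128}N$ and $t'$-frequencies $\ge\frac14N^2$. By \eqref{kern},
\begin{equation}\label{k}
|k|\lesssim N^{\frac12}\langle y\rangle^{-4},\qquad\|k(\cdot,y)\|_{L^{10}_{t'}}\lesssim N^{\frac25}\langle y\rangle^{-4}.
\end{equation}
Let $V_1=P_{\le N_0}Z$. Then $\|Z-V_1\|_{L^\infty_yL^2_T}\lesssim N^{-1}$, and H\"older's inequality in time gives
\[
\big|\cI\big(F(V+Z)-F(V+V_1)\big)\big|\lesssim N^{\frac25-1}\int\langle y\rangle^{-4}\big(1+\|V(\cdot,y)\|_{L^{10}_t}\big)^4dy\lesssim N^{-\frac35}.
\]

\textit{Step 2. Dyadic pieces.} For $L\ge2$ let $V_L=S(t)P_L^+G$. We must sum
\[
\cI\big(V_{L_1}\overline{V_{L_2}}V_{L_3}\overline{V_{L_4}}V_{L_5}\big)
\]
over all $L_j\ge1$. By symmetry, assume $L_1\ge L_3\ge L_5$ and $L_2\ge L_4$. Call $L$ \emph{high} if $L>N_0$. The frequencies $\xi_j$ of $V_{L_j}$ satisfy $\xi_j\ge-\frac N{128}$, and $|\xi_j|\le\frac N{128}$ if $L_j$ is not high. Integration in $y$ imposes
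\begin{equation}\label{freq}
\xi_2+\xi_4-\xi_1-\xi_3-\xi_5\ge\tfrac{63}{128}N.
\end{equation}
In particular $L_2$ is high.

By the weight in \eqref{k}, it suffices to use norms on $[0,T]\times\Omega$, uniformly over unit intervals $\Omega$. These uniformly local norms are preserved by convolution in $y$ with a finite measure. Let $Q=1-P_{\le N/32}$. For $L\ge2$ and $L'$ high, \eqref{kpv} and \eqref{bil} give
\begin{equation}\label{blocks}
\begin{gathered}
\|V_L\|_{L^\infty_yL^2_t}\lesssim c_LL^{-\frac35},\qquad\|V_L\|_{L^4_yL^\infty_t}\lesssim L^{\frac3{20}},\\
\|Q(V_L\overline{V_{L'}})\|_{L^2_{t,y}}\lesssim N^{-\frac12}c_{L'}(LL')^{-\frac1{10}}.
\end{gathered}
\end{equation}
Since $\|V_1\|_\infty\lesssim\log N$, the last two bounds hold for $L=1$ with an extra factor $\log N$. We omit these factors for now and account for them in Step 5.

\textit{Step 3. At least two high factors.} Here $L'=\max(L_1,L_4)$ is high. Let $L''=\min(L_1,L_4)$. Split $V_{L_3}\overline{V_{L_2}}$ by $Q$ and $1-Q$.

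For the part with $Q$, put this pair in $L^2_{t,y}$, put $V_{L'}$ in $L^\infty_yL^2_t$, and put the other two factors in $L^4_yL^\infty_t$. The powers $N^{\pm1/2}$ from \eqref{k} and \eqref{blocks} cancel, and the total is at most a constant times
\begin{equation}\label{s1}
\sum_{L_2>N_0}c_{L_2}L_2^{-\frac1{10}}\sum_{L'>N_0}(L')^{-\frac35}\sum_{L''\le L'}(L'')^{\frac3{20}}\sum_{L_5\le L_3\le L'}L_3^{-\frac1{10}}L_5^{\frac3{20}}\lesssim\gamma_NN^{-\frac1{10}-\frac25}.
\end{equation}

In the part with $1-Q$ we have $|\xi_2-\xi_3|\le N/16$, so \eqref{freq} gives $\xi_4-\xi_1\ge N/4$. Thus $L_4$ is high, $L_1\lesssim L_4$, and $V_{L_1}\overline{V_{L_4}}$ may be replaced by $Q(V_{L_1}\overline{V_{L_4}})$. Put this pair in $L^2_{t,y}$, put $V_{L_2}$ in $L^\infty_yL^2_t$, and put $V_{L_3},V_{L_5}$ in $L^4_yL^\infty_t$. We get
\begin{equation}\label{s2}
\sum_{L_2\ge L_4>N_0}c_{L_4}L_4^{-\frac1{10}}L_2^{-\frac35}\sum_{L_5\le L_3\le L_1\lesssim L_4}L_1^{-\frac1{10}}(L_3L_5)^{\frac3{20}}\lesssim\sum_{L_4>N_0}c_{L_4}L_4^{-\frac12}\lesssim\gamma_NN^{-\frac12}.
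\end{equation}

\textit{Step 4. Exactly one high factor.} Now \eqref{freq} forces $L_2\ge N/4$. Let $V^\sharp=\sum_{L\ge N/4}V_L$ and $V^\flat=\sum_{1\le L\le N_0}V_L$. All the terms with one high factor add up to
\[
2\,\cI\big(\overline{V^\sharp}\,(V^\flat)^3\,\overline{V^\flat}\big).
\]
The time frequencies of $\overline{V^\sharp}$ are positive, so those of $k\overline{V^\sharp}$ are at least $N^2/4$. Define $\beta$ by $\hat\beta(\tau)=\theta(8|\tau|/N^2)/(i\tau)$. Then $\|\beta\|_1\lesssim N^{-2}$ and $k\overline{V^\sharp}=\partial_{t'}\big(\beta*_{t'}(k\overline{V^\sharp})\big)$. Integrate by parts in $t'$. The result is bounded by $CN^{-3/2}$ times the supremum of
\begin{equation}\label{nf}
\big\|V^\sharp(V^\flat)^4\big\|_{L^\infty_tL^1_y}+\big\|V^\sharp(V^\flat)^3\partial_tV^\flat\big\|_{L^1_{t,y}}
\end{equation}
over $\Omega$ and over all time translates of $V^\sharp$. These translates also obey \eqref{blocks}.

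By Bernstein's inequality, $\|V^\flat\|_{L^\infty_tL^8_y}\lesssim N^{11/40}$. So the first term of \eqref{nf} is $\lesssim\gamma_NN^{-\frac1{10}+\frac{11}{10}}=\gamma_NN$. For the second, \eqref{Z} and \eqref{blocks} give $\|\partial_tV^\flat\|_{L^\infty_yL^2_t}\lesssim N^{7/5}$. Expand $(V^\flat)^3$ with indices $L_a\ge L_b\ge L_c$, and note that $V_{L_a}\overline{V^\sharp}=Q(V_{L_a}\overline{V^\sharp})$. The second term is then at most a constant times
\begin{equation}\label{s3}
N^{\frac75}\,\gamma_NN^{-\frac35}\sum_{L_c\le L_b\le L_a\le N_0}L_a^{-\frac1{10}}(L_bL_c)^{\frac3{20}}\lesssim\gamma_NN.
\end{equation}
So this case also contributes $O(\gamma_NN^{-1/2})$.

\textit{Step 5. The logarithms.} A factor $V_1$ occurs only if $L''=1$ or $L_5=1$ in \eqref{s1}, $L_5=1$ in \eqref{s2}, or $L_c=1$ in \eqref{s3}. Each of these restrictions improves the bound for its sum by at least $N^{-1/20}$. This absorbs $(\log N)^4$.
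\end{proof}

\subsection{The bootstrap argument}
\begin{proof}[Proof of Proposition \ref{P4}]
Let $\chi=\chi_{\le1/2}$, and let $\epsilon$ be small. Apply \eqref{scaling} with a small $\lambda$. By precompactness we may then assume that $r_0\ge10$ and $\|\chi u_0\|_{H^1}\le\epsilon^2$ on $\cK$. The $L^6$ norm is scale invariant, and a fixed dilation changes $X$ to an equivalent norm. So it suffices to prove, for some $T$, that
\begin{equation}\label{boot}
\sup_N\|P_N\cN\|_{L^1_rL^2_T}\le1,\qquad\|\chi u\|_X\le\epsilon.
\end{equation}
For a Schwartz solution both quantities are continuous in $T$, and \eqref{boot} holds for $T$ near $0$. We assume \eqref{boot} and halve both bounds when $T\le T(\cK,\epsilon)$. Below, $C$ is absolute, and $o(1)$ tends to $0$ with $T$ uniformly on $\cK$.

\textit{The linear part.} We claim that
\begin{equation}\label{lin}
\|\chi e^{it\Delta}u_0\|_X\le C\epsilon^2+o(1),\qquad\|\chi e^{it\Delta}u_0\|_Y=o(1).
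\end{equation}
For $a$, this follows from the Bernstein and Strichartz bounds
\begin{align*}
N^{\frac1{10}}\|P_N(e^{it\Delta}-1)a\|_{L^\infty_TL^5_x}&\lesssim\min(1,N^2T)\,N\|P_Na\|_2,\\
N^{\frac12}\|P_Ne^{it\Delta}a\|_{L^2_TL^6_x}&\lesssim\min\big(N^{-\frac12},(NT)^{\frac12}\big)\|a\|_{H^1}.
\end{align*}
The contribution of $G$ to $\chi e^{it\Delta}u_0$ is $o(1)$ in $L^\infty_TL^2_x$, and is bounded in $L^\infty_TH^2$ by Lemma \ref{out}. So it is $o(1)$ in $X$ and in $Y$. This proves \eqref{lin}. With \eqref{n2}, \eqref{inh} and \eqref{boot}, we get $\|\chi u\|_Y\le C+o(1)$.

\textit{The decomposition.} Let $V=S(t)P^+G$. Then
\[
U-\odd V=S(t)Z_0-i\cD\cN,\qquad Z_0=A+\odd(1-P^+)G,\quad\|Z_0\|_{H^1}\lesssim1.
\]
This function satisfies \eqref{Z}, by \eqref{kpv}, \eqref{inh}, \eqref{boot}, Bernstein's inequality and its equation. By Lemma \ref{out}, $V$ and all its derivatives are bounded for $r\le9$. Hence
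\[
Z=U-\odd V-\theta(r+2)V(t,-r)
\]
also satisfies \eqref{Z}, and $U=V+Z$ for $r\ge0$. Split
\[
\cN=rF(\chi u)+\cN_{mid}+\cN_{far},\qquad\cN_{far}=\theta_3(|r|)\cN=\odd\big(\varpi F(V+Z)\big).
\]
The term $\cN_{mid}$ is supported in $\frac12\le|r|\le6$. By \eqref{kpv}, precompactness and \eqref{Z2},
\[
\nu:=\|\cN_{mid}\|_{L^1_rL^2_T}+\|\cN_{far}\|_{L^1_rL^2_T}\lesssim\|V\|^5_{L^5_rL^{10}_T}+\|Z\|^5_{L^\infty_rL^{10}_T}=o(1).
\]
With \eqref{n3}, this gives $\sup_N\|P_N\cN\|_{L^1_rL^2_T}\le C\epsilon^4+o(1)\le\frac12$.

It remains to bound the contribution of each source to $\|\chi u\|_X$. The first contributes at most $C\epsilon^5$, by \eqref{n1}.

\textit{The middle source.} Since $V$ is smooth for $r\le9$, H\"older's inequality and \eqref{Z2} with $q=24$ give $\|\delta_h\cN_{mid}\|_{L^1_rL^2_T}\le o(1)|h|^{2/3}$. By \eqref{inh}, $\|P_N\cD\cN_{mid}\|_{L^\infty_TL^2_r}\le o(1)N^{-7/6}$. Since $N^{1/10}\|P_Ng\|_5\lesssim N\|P_Ng\|_2$ on $\R^3$, the contribution is $o(1)$.

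\textit{The far source.} Let $B_N=P_N\cD\cN_{far}$ and $b_N=B_N/r$. By \eqref{inh}, $\|B_N\|_\infty\lesssim\nu$. Lemma \ref{refl} therefore gives
\[
|B_N|\lesssim\gamma_N'N^{-\frac12}\quad\text{for }|r|\le2,\qquad\gamma_N'=\min(\gamma_N,N^{\frac12}\nu).
\]
Writing $B_N=P_{\le4N}B_N$, we deduce that $|\partial_r^jB_N|\lesssim\gamma_N'N^{j-1/2}$ for $|r|\le1$. As $B_N$ is odd,
\[
|b_N|+N^{-1}|\nabla b_N|\lesssim\gamma_N'N^{\frac12}\langle Nx\rangle^{-1},\qquad|x|\le1.
\]
Thus $\|P_L(\chi b_N)\|_{L^\infty_TL^5_x}\lesssim\gamma_N'N^{-1/10}\min(1,N/L)$. Schur's test gives $\|\chi\sum_Nb_N\|_X\lesssim\|\gamma'\|_{\ell^2}$. The sequences $\gamma$ form a precompact subset of $\ell^2$ and $\nu=o(1)$, so this is $o(1)$.

Altogether $\|\chi u\|_X\le C\epsilon^2+o(1)\le\epsilon/2$, which closes the bootstrap.
\end{proof}

\section{Sharpness of the exponent $\frac1{10}$}
Let $\hat\varphi(\xi)=1_{\xi<0}\big(\chi_{\le1}(\xi)-\chi_{\le1}(2\xi)\big)$. Fix $\psi$ with $0\le\hat\psi\in C_c^\infty(0,\infty)$ and $\hat\psi>0$ on $[1,7]$. We first check that reflection does occur.

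\begin{lem}\label{sigma}
The number $\sigma=\int_0^\infty\!\int_\R F(S(t)\psi)\overline{S(t)\varphi}\,dy\,dt$ is not zero.
\end{lem}
\begin{proof}
The integral converges absolutely by the Strichartz estimate. The map $(t,y)\mapsto(-t,-y)$ conjugates the integrand. So $2\re\sigma$ is the inner product in $L^2(\R^2)$ of $(S\psi)^3$ and $(S\psi)^2S\varphi$. Up to a positive constant, their Fourier transforms are the images of the nonnegative densities $\hat\psi\otimes\hat\psi\otimes\hat\psi$ and $\hat\psi\otimes\hat\psi\otimes\hat\varphi$ under $(\xi_1,\xi_2,\xi_3)\mapsto(-\sum\xi_j^2,\sum\xi_j)$. This map is a submersion at $(1,1,7)$ and at $(5,5,-1)$, where the respective densities are positive. By \eqref{res}, both transforms are positive near $(-51,9)$. Hence $\re\sigma>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
\textit{Step 1. The datum.} Let $r_*=2+4\varepsilon_0$, $N_k=2^{5^k}$, $\alpha_k=kN_k^{-1/10}$ and
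\[
\Psi=\sum_{k\ge1}\alpha_k\psi_k,\qquad\psi_k(r)=N_k^{\frac12}\psi\big(N_k(r-r_*)\big).
\]
Then $\Psi=\Pi_+\Psi$ belongs to $H^s$ for all $s<\frac1{10}$. Away from $r_*$ it agrees with a Schwartz function. Choose $\zeta\in C_c^\infty(2\varepsilon_0,\infty)$ equal to $1$ near $r_*$, and let $f(x)=(\zeta\Psi)(|x|)/|x|$. Since $|r|f(|r|)-\Psi(r)-\Psi(-r)\in H^1$, Lemma \ref{data} shows that $u_0=f_+$ satisfies $U_0-\odd\Psi\in H^1(\R)$.

Suppose that a solution $u$ is bounded in $L^6(|x|<\delta)$ for small $t>0$, where $0<\delta\le1$. Let $k\to\infty$, and put
\[
N=N_k,\quad\alpha=\alpha_k,\quad T=8r_*/N,\quad\Phi(t,r)=N^{-\frac12}K_N^-(t,r-r_*).
\]
Thus $\Phi$ is the free wave with datum $N^{1/2}\varphi(N(r-r_*))$. We estimate
\[
\Lambda=\int_0^T\!\!\int_\delta^\infty\cN\,\bar\Phi\,dr\,dt
\]
in two ways.

\textit{Step 2. The lower bound.} We use the norm of $L^5_TL^{10}_r$. By \eqref{short}, the free evolutions of $U_0-\odd\Psi$ and of the terms $j<k$ have total norm $O(kN^{-7/50})=o(\alpha)$. The terms $j>k$ contribute $O(\sum_{j>k}\alpha_j)=o(\alpha)$. In particular $\omega(T)\lesssim\alpha^5$. By Proposition \ref{P1} and interpolation, $U-S(t)U_0$ has norm $O(\alpha^5)$ on $r>\delta$. By rescaling, $S(t)\psi_k$ has norm $o(1)$ on $r<0$. Hence
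\[
\|U-\alpha S(t)\psi_k\|_{L^5_TL^{10}(r>\delta)}=o(\alpha).
\]
Since $\|\Phi(t)\|_2\lesssim1$ and $N^2T\to\infty$, rescaling and dominated convergence give
\begin{equation}\label{lower}
\Lambda=\alpha^5\big(r_*^{-4}\sigma+o(1)\big)=k^5N^{-\frac12}\big(r_*^{-4}\sigma+o(1)\big).
\end{equation}

\textit{Step 3. The upper bound.} Test the equation against $\vartheta\bar\Phi$, where $\vartheta=\theta_{1/N}$:
\[
\Big[\int U\vartheta\bar\Phi\,dr\Big]_0^T=i\int_0^T\!\!\int U\big(2\vartheta'\partial_r\bar\Phi+\vartheta''\bar\Phi\big)dr\,dt-i\int_0^T\!\!\int\cN\vartheta\bar\Phi\,dr\,dt.
\]
This holds on $[\tau,T]$ for $\tau>0$, and the bounds in this proof allow $\tau\to0$. The boundary term at $T$ is $O(N^{-1})$ by \eqref{nonst}. So is the one at $0$. Indeed, $U_0-\Psi\in H^1(0,\infty)$, while $\Phi(0)$ is orthogonal to $\Psi$, has frequencies of size $N$, and is $O(N^{-1})$ in $L^2(r<1)$.

For $0<r\le1$, \eqref{kern} gives $|\Phi|\lesssim1$ and $|\partial_r\Phi|\lesssim N$. The $L^6$ bound and H\"older's inequality give
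\[
\int_{1/N}^{2/N}|U|\,dr\lesssim N^{-\frac32},\qquad\int_{1/N}^\delta|\cN|\,dr\sim\int_{1/N<|x|<\delta}\frac{|u|^5}{|x|}dx\lesssim N^{\frac12}.
\]
Therefore
\[
|\Lambda|\lesssim N^{-1}+T\big(N^2N^{-\frac32}+N^{\frac12}\big)\lesssim N^{-\frac12}.
\]
For large $k$ this contradicts \eqref{lower} and Lemma \ref{sigma}.
\end{proof}

\end{document}
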